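\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ES}{\mathcal{E}}

\title{A Short Proof of the Mattingly--Sinai Theorem\\
for the Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this note the decay estimates of Mattingly and Sinai \cite{MS} are
derived from a single scalar inequality, in which the nonlinear term
appears with a power less than one. The estimates concern the system
\begin{equation}\label{eq:NS}
  \frac{\partial u}{\partial t}+(u\cdot\nabla)u=\nu\Delta u-\nabla P+f,
  \qquad \operatorname{div}u=0,
\end{equation}
on the two-dimensional torus of period one, with $\nu>0$. The velocity
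$u$ and the force $f$ are real and have mean zero, and $f$ is measurable
in time. After moving a gradient into the pressure $P$, we may assume
$\operatorname{div}f=0$.

Global solvability of \eqref{eq:NS} goes back to Leray, Hopf and
Ladyzhenskaya; see \cite{La,CF}. Mattingly and Sinai obtained it, along
with analyticity, from bounds on the individual Fourier modes, which they
proved by constructing trapping regions. Zgliczy\'nski \cite{Zg} gave a
compact account of these regions and made the passage to the limit
elementary as well. Their work also led to results on random forcing
\cite{BKL} and on small solutions in three dimensions \cite{Co}.

Write $u=\sum_k u_k(t)e^{2\pi i(k,x)}$, so that $(u_k,k)=0$ and
$u_{-k}=\bar u_k$. Put $\mu=4\pi^2\nu$. As in \cite{MS}, we allow the
dissipation $\mu|k|^\alpha$ with any $\alpha>1$; the system \eqref{eq:NS}
is the case $\alpha=2$. Let $\cZ=-\cZ$ be a finite subset of
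$\ZZ^2\setminus\{0\}$. In the Galerkin system on $\cZ$, the modes outside
$\cZ$ vanish and the others solve
\begin{equation}\label{eq:Gal}
  \dot u_k+\mu|k|^\alpha u_k
  =-2\pi i\,\Pi_k\sum_{l+m=k}(u_l,k)\,u_m+f_k ,
\end{equation}
where $\Pi_k$ is the orthogonal projection onto the vectors perpendicular
to $k$. The vorticity $\omega$ and the curl $g$ of the force satisfy
\begin{equation}\label{eq:curl}
  |\omega_k|=2\pi|k||u_k|,\qquad |g_k|=2\pi|k||f_k| .
\end{equation}
Since the curl commutes with the truncation, \eqref{eq:Gal} is equivalent
to the Galerkin system for the vorticity studied in
\cite{MS}.\footnote{With the sign conventions of \cite{MS}, the curl of
\eqref{eq:Gal} is $\dot\omega_k+\mu|k|^\alpha\omega_k=
\sum_{l+m=k}(k,m^\perp)|m|^{-2}\omega_l\omega_m+g_k$. In \cite{MS} this sum
is printed with an extra constant factor. Such a factor is removed by
rescaling $\omega$ and $g$, and apart from the enstrophy estimate we use
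only absolute values.}

We shall refer to three conditions on the force.

\begin{assumption}\label{a:1}
$g^*=\sup_{t\ge0}\|g(\cdot,t)\|_{L^2}$ is finite.
\end{assumption}

\begin{assumption}\label{a:2}
$|g_k(t)|\le G|k|^{\alpha-r}$ for all $k\neq0$ and $t\ge0$.
\end{assumption}

\begin{assumption}\label{a:3}
$|g_k(t)|\le G|k|^{\alpha-r}e^{-\gamma|k|}$ for all $k\neq0$ and $t\ge0$,
where $\gamma>0$.
\end{assumption}

The third implies the other two. The last two are weaker than their
counterparts in \cite{MS}, which contain an additional factor
$|k|^{-\epsilon}$ and have $|k|^{1+\delta}$ in the exponential.

The only cancellation we need is $\int\omega\,(u\cdot\nabla\omega)\,dx=0$.
Under Assumption \ref{a:1} it shows that the enstrophy
$\ES=\sum_k|\omega_k|^2$ of a solution of \eqref{eq:Gal} obeys
$\frac12\dot\ES\le-\mu\ES+g^*\sqrt{\ES}$. Hence
\begin{equation}\label{eq:ens}
  \ES(t)\le\max\{\ES(0),(g^*/\mu)^2\} .
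\end{equation}
In particular, Galerkin solutions exist for all $t\ge0$ and are bounded.

Here are the theorems of Mattingly and Sinai. In each, the primed constants
depend only on $\alpha$, $\nu$ and the constants in the hypotheses. They
do not depend on $\cZ$.

\begin{theorem}\label{t:1}
Let $r>1$ and let Assumptions \ref{a:1} and \ref{a:2} hold. For every
$D_1$ there is a $D_1'<\infty$ such that each solution of \eqref{eq:Gal}
with $|\omega_k(0)|\le D_1|k|^{-r}$ for all $k\in\cZ$ satisfies
\[
  |\omega_k(t)|\le D_1'|k|^{-r}\qquad(k\in\cZ,\ t\ge0).
\]
\end{theorem}

By a solution of the full system we mean a family of continuous modes
satisfying the time-integrated form of \eqref{eq:Gal} with
$\cZ=\ZZ^2\setminus\{0\}$.

\begin{corollary}
For data and force as in Theorem \ref{t:1}, the full system has exactly
one solution on $[0,\infty)$ whose enstrophy is bounded on bounded time
intervals. It is a modewise limit of Galerkin solutions, and so inherits
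their bounds.
\end{corollary}

For an analytic force, the next two theorems say that analyticity persists
with a uniform radius, and that it appears immediately.

\begin{theorem}\label{t:2}
Let $r>1$ and let Assumption \ref{a:3} hold. For every $D_2$ and
$\gamma_2>0$ there are $D_2'<\infty$ and $\gamma_2'>0$ such that each
solution of \eqref{eq:Gal} with
$|\omega_k(0)|\le D_2|k|^{-r}e^{-\gamma_2|k|}$ for all $k\in\cZ$ satisfies
\[
  |\omega_k(t)|\le D_2'|k|^{-r}e^{-\gamma_2'|k|}\qquad(k\in\cZ,\ t\ge0).
\]
\end{theorem}

\begin{theorem}\label{t:3}
Let $r>1$ and let Assumption \ref{a:3} hold. For every $D_3$ and $t_0>0$
there are $D_3'<\infty$ and $\gamma_3'>0$ such that each solution of
\eqref{eq:Gal} with $|\omega_k(0)|\le D_3|k|^{-r}$ for all $k\in\cZ$
satisfies
\[
  |\omega_k(t)|\le D_3'|k|^{-r}e^{-\gamma_3'|k|}\qquad(k\in\cZ,\ t\ge t_0).
\]
\end{theorem}

Foias and Temam \cite{FT} and Doering and Titi \cite{DT} had proved
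analyticity by energy estimates with exponential weights. We take such
weights from \cite{FT,MS}. Estimates in Sobolev norms do not directly give
Theorem \ref{t:1}, because its hypothesis places $\omega(\cdot,0)$ in $H^s$
only for $s<r-1$.

Let us describe the method. Set $X=\sup_{k,t}|k|^r|\omega_k(t)|$. In
\cite{MS,Zg} the convolution is cut into three ranges of wave numbers, and
the three estimates add up to a bound that is \emph{linear} in $X$.
Dissipation beats such a bound only above a critical wave number, and the
trapping region joins the high modes to the low ones. Analyticity then
takes a second three-range estimate and two more trapping regions. We
instead order the two factors in each product by their \emph{size}:
\begin{equation}\label{eq:minmax}
  xy\le\min(x,y)^{1-\theta}\bigl(x^{1+\theta}+y^{1+\theta}\bigr)
  \qquad(x,y\ge0,\ 0<\theta\le1).
\end{equation}
The minimum supplies the decay in $k$, and the enstrophy controls the sum
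of what remains. The result is $X\le A+BX^{1-\theta}$, which bounds $X$
however large $A$ and $B$ are. Thus Theorem \ref{t:1} needs no splitting of
the convolution, no critical wave number, no trapping or continuity
argument, and no iteration. The same inequality, with the intermediate
value theorem, gives Theorems \ref{t:2} and \ref{t:3} together.

The closest precedent known to me is the endpoint $\theta=1$, where the
convolution is simply bounded by the energy. Feinstein \cite{Fe} used that
bound within a trapping argument to simplify the three-dimensional result
of \cite{MS}, for velocity modes of order $|k|^{-s}$ with
$3/2<s<\alpha-1$; see also Biryuk and Craig \cite{BC}. Taking $\theta$
small is what allows every rate of decay and every $\alpha>1$. Absorbing a
sublinear term is, of course, a standard device in a priori estimates.

Theorem \ref{t:1} and its corollary are proved in \S\ref{s:2}, and
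Theorems \ref{t:2} and \ref{t:3} in \S\ref{s:3}. The three-dimensional
theorems of \cite{MS} are recovered in \S\ref{s:4}.

\section{Proof of Theorem \ref{t:1}}\label{s:2}

From now on we write
\[
  a_k=2\pi|u_k|=\frac{|\omega_k|}{|k|},\qquad p=r+1 .
\]
Multiply \eqref{eq:Gal} by $e^{\mu|k|^\alpha t}$ and take absolute values.
By \eqref{eq:curl}, for almost every $t$,
\begin{equation}\label{eq:mod}
  \dot a_k+\mu|k|^\alpha a_k\le|k|\sum_{l+m=k}a_la_m+\frac{|g_k|}{|k|} .
\end{equation}
The following lemma about such inequalities holds in any dimension.

\begin{lemma}\label{l:1}
Let $\kappa,s>0$ and $0<\theta\le1$, with $s\theta\le\alpha-1$. Let
$\cZ\subset\ZZ^d\setminus\{0\}$ be finite. Let $b_k\ge0$, $k\in\cZ$, be
bounded, locally Lipschitz functions on $[0,\infty)$ with
\[
  b_k(0)\le D|k|^{-s},\qquad
  \dot b_k+\kappa|k|^\alpha b_k\le|k|\sum_{l+m=k}b_lb_m+G|k|^{\alpha-s}
  \quad\text{a.e.},
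\]
where $l,m$ range over $\cZ$. If $\sum_kb_k(t)^{1+\theta}\le S$ for all
$t$, then $X=\sup_{k,t}|k|^sb_k(t)$ satisfies
\begin{equation}\label{eq:key}
  X\le D+\kappa^{-1}\bigl(G+2^{s+1}SX^{1-\theta}\bigr).
\end{equation}
Consequently
$X\le\max\bigl\{2(D+G/\kappa),\,(2^{s+2}S/\kappa)^{1/\theta}\bigr\}$.
\end{lemma}

\begin{proof}
If $l+m=k$, then $l$ or $m$ has length at least $|k|/2$, so
$\min(b_l,b_m)\le2^sX|k|^{-s}$. By \eqref{eq:minmax} and
$1+s\theta\le\alpha$,
\[
  |k|\sum_{l+m=k}b_lb_m
  \le|k|\bigl(2^sX|k|^{-s}\bigr)^{1-\theta}\cdot2S
  \le2^{s+1}SX^{1-\theta}|k|^{\alpha-s}.
\]
Hence $y=|k|^sb_k$ satisfies $y(0)\le D$ and
$\dot y+\kappa|k|^\alpha y\le|k|^\alpha(G+2^{s+1}SX^{1-\theta})$.
Integrating gives \eqref{eq:key}. Finally, $X$ is finite because $\cZ$ is,
and by \eqref{eq:key} either $X\le2(D+G/\kappa)$ or
$X\le2^{s+2}\kappa^{-1}SX^{1-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
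Fix $\theta\in(0,1)$ with $p\theta\le\alpha-1$. Since $r>1$, we have
$\ES(0)\le D_1^2\sum_{k\ne0}|k|^{-2r}<\infty$, so \eqref{eq:ens} bounds
$\ES$ uniformly in $t$ and $\cZ$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
  \sum_ka_k^{1+\theta}\le\ES^{\frac{1+\theta}{2}}
  \Bigl(\sum_{k\neq0}|k|^{-2\frac{1+\theta}{1-\theta}}
  \Bigr)^{\frac{1-\theta}{2}} .
\end{equation}
The last series converges on $\ZZ^2$. Therefore
\begin{equation}\label{eq:S}
  \sum_ka_k(t)^{1+\theta}\le S^*,
  \qquad\text{with $S^*$ independent of $t$ and $\cZ$.}
\end{equation}
By \eqref{eq:mod} and Assumption \ref{a:2}, Lemma \ref{l:1} applies to
$b_k=a_k$ with $s=p$ and $\kappa=\mu$. It gives
\[
  |k|^r|\omega_k(t)|=|k|^pa_k(t)\le D_1':=
  \max\bigl\{2(D_1+G/\mu),\,(2^{p+2}S^*/\mu)^{1/\theta}\bigr\}.\qedhere
\]
\end{proof}

The corollary follows by standard arguments, which we include for
completeness. The existence half is the argument of \cite{Zg}.

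\begin{proof}[Proof of the corollary]
Solve \eqref{eq:Gal} on $\cZ=\{0<|k|\le n\}$ with the truncated data. By
Theorem \ref{t:1}, $|u_k|\le D_1'|k|^{-p}$ with $p>2$. Thus the sum in
\eqref{eq:Gal} has a summable majorant, and each $\dot u_k$ is bounded,
uniformly in $n$ and $t$. By the Arzel\`a--Ascoli theorem and a diagonal
choice, along a subsequence every mode converges locally uniformly in $t$.
The limit solves the full system by dominated convergence, and satisfies
\eqref{eq:ens} by Fatou's lemma.

Let $u$ and $v$ be two solutions with the same data and bounded enstrophy
on $[0,T]$. Fix $0<\eta<\min(1,\alpha-1)$. For $\lambda>0$ put
\[
  W=\sup_{k,\ t\le T}e^{-\lambda t}|k|^\eta|u_k(t)-v_k(t)|<\infty .
\]
The right-hand sides of \eqref{eq:Gal} for $u$ and $v$ differ by at most
\[
  2\pi|k|We^{\lambda t}\sum_{l+m=k}|l|^{-\eta}\bigl(|u_m|+|v_m|\bigr)
  \le C|k|We^{\lambda t},
\]
with $C$ independent of $k$, $t$ and $\lambda$. This is H\"older's
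inequality: $|l|^{-\eta}$ belongs to $\ell^{1+2/\eta}$, and the modes of
$u$ and $v$ are bounded in $\ell^{1+\eta/2}$ by \eqref{eq:holder} with
$\eta/2$ in place of $\theta$. Integrating the equation for $u_k-v_k$, we
find
\[
  W\le CW\sup_k\frac{|k|^{1+\eta}}{\lambda+\mu|k|^\alpha}.
\]
As $1+\eta<\alpha$, the supremum tends to zero when $\lambda\to\infty$.
So $W=0$ for large $\lambda$, and $u=v$.
\end{proof}

\section{Proofs of Theorems \ref{t:2} and \ref{t:3}}\label{s:3}

The two proofs differ only in the following notation:
\[
\begin{array}{llll}
  \text{Theorem \ref{t:2}:}& D=D_2,& \rho(t)=1,&
     \sigma_0=\min(\mu/2,\gamma,\gamma_2);\\[2pt]
  \text{Theorem \ref{t:3}:}& D=D_3,& \rho(t)=\min(t,1),&
     \sigma_0=\min(\mu/2,\gamma).
\end{array}
\]
In both cases the hypotheses of Theorem \ref{t:1} hold, and we keep
$\theta$ and $S^*$ from \eqref{eq:S}. For $0\le\sigma\le\sigma_0$ put
\[
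  b_k(t)=e^{\sigma\rho(t)|k|}a_k(t),\qquad
  X(\sigma)=\sup_{k,t}|k|^pb_k(t),\qquad
  \tau(\sigma)=\sum_{\sigma|k|>1}|k|^{-p},
\]
where the last sum is taken in the whole lattice. The function $\tau$ is
nondecreasing and $\tau(0)=0$. Since $p>2$, we have $\tau(\sigma)\to0$ as
$\sigma\to0$. Both theorems rest on the next inequality, whose proof closes
the section.

\begin{lemma}\label{l:2}
Let $A=D+2G/\mu$, $C=2^{p+2}/\mu$ and $B=e^2CS^*$. For
$0\le\sigma\le\sigma_0$,
\[
  X(\sigma)\le A+BX(\sigma)^{1-\theta}+C\tau(\sigma)X(\sigma)^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{t:2} and \ref{t:3}]
Choose $R>0$ so that $A+Bx^{1-\theta}\le x/2$ for all $x\ge R$. Then choose
$\sigma_1\in(0,\sigma_0]$ with $C\tau(\sigma_1)R<1/2$. Neither choice
involves $\cZ$. By Lemma \ref{l:2}, $X(0)<R$, and $X(\sigma)\ne R$ for
$0\le\sigma\le\sigma_1$. The function $X$ is continuous, because
$X(\sigma)\le X(\sigma+h)\le e^{hL}X(\sigma)$ for $h\ge0$, where
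$L=\max_{\cZ}|k|$. Hence $X(\sigma_1)<R$, which gives
\[
  |\omega_k(t)|\le R|k|^{-r}e^{-\sigma_1\rho(t)|k|}
  \qquad(k\in\cZ,\ t\ge0).
\]
This is Theorem \ref{t:2} with $D_2'=R$ and $\gamma_2'=\sigma_1$, or
Theorem \ref{t:3} with $D_3'=R$ and $\gamma_3'=\sigma_1\min(t_0,1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:2}]
In both cases $b_k(0)\le D|k|^{-p}$. Multiply \eqref{eq:mod} by
$e^{\sigma\rho|k|}$. We use $\sigma\dot\rho|k|\le\frac\mu2|k|^\alpha$ for
the derivative of the weight, $|k|\le|l|+|m|$ for the quadratic term, and
Assumption \ref{a:3} with $\sigma\rho\le\gamma$ for the force. This gives
\[
  \dot b_k+\frac\mu2|k|^\alpha b_k
  \le|k|\sum_{l+m=k}b_lb_m+G|k|^{\alpha-p}.
\]
We have $b_k\le e\,a_k$ when $\sigma|k|\le1$, and
$b_k\le X(\sigma)|k|^{-p}$ for every $k$. So
\[
  \sum_kb_k^{1+\theta}\le S:=e^2S^*+\tau(\sigma)X(\sigma)^{1+\theta}.
\]
The claim is \eqref{eq:key} with this $S$, $s=p$ and $\kappa=\mu/2$.
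\end{proof}

\section{The three-dimensional setting}\label{s:4}

Now let $\cZ=-\cZ$ be a finite subset of $\ZZ^3\setminus\{0\}$. Formulas
\eqref{eq:Gal}, \eqref{eq:curl} and \eqref{eq:mod} are unchanged, but
\eqref{eq:ens} is no longer available. Following \cite{MS}, we either
strengthen the dissipation or assume a bound on the enstrophy.

\begin{theorem}\label{t:4}
In three dimensions with $\alpha>5/2$, Theorem \ref{t:1} holds for
$r>1/2$, and Theorems \ref{t:2} and \ref{t:3} hold for $r>2$.
\end{theorem}

\begin{theorem}\label{t:5}
In three dimensions with $\alpha>3/2$, the same statements hold for those
solutions which satisfy $\ES(t)\le\ES^*$ for all $t\ge0$. The primed
constants then depend also on $\ES^*$.
\end{theorem}

The force in the three-dimensional part of \cite{MS} is a trigonometric
polynomial, bounded in time, so it meets all our assumptions. Thus Theorem
\ref{t:4} contains Theorems 4--6 of \cite{MS}, the first of which asks for
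$r>3/2$, and Theorem \ref{t:5} contains Theorems 7 and 8 there.

\begin{proof}[Proof of Theorems \ref{t:4} and \ref{t:5}]
Call $\theta\in(0,1]$ \emph{admissible} if \eqref{eq:S} holds with $S^*$
depending only on $\theta$, $\alpha$, $\nu$ and the constants in the
hypotheses. The dimension entered the proofs of Theorems
\ref{t:1}--\ref{t:3} in only two places. One was the convergence of
$\sum|k|^{-p}$ in \S\ref{s:3}, which now follows from $r>2$. The other was
the existence of an admissible $\theta$ with $p\theta\le\alpha-1$. It
remains to find such a $\theta$.

First we find an admissible $\theta_0$ with
\begin{equation}\label{eq:start}
  (\alpha-1)(1+1/\theta_0)>3 .
\end{equation}
For Theorem \ref{t:4} take $\theta_0=1$. Indeed, since
$\int u\cdot(u\cdot\nabla)u\,dx=0$, the energy $E=\sum a_k^2$ obeys
$\frac12\dot E\le-\mu E+g^*\sqrt E$. Hence
$E(t)\le\max\{E(0),(g^*/\mu)^2\}$, and $E(0)$ is bounded independently of
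$\cZ$ because $2p>3$. For Theorem \ref{t:5}, note that the series in
\eqref{eq:holder} converges on $\ZZ^3$ when $1/5<\theta<1$. As
$6(\alpha-1)>3$, any $\theta_0$ slightly above $1/5$ will do.

By \eqref{eq:start} there is a $q\in(0,1)$ with
$(\alpha-1)(q+1/\theta_0)>3$. Suppose that $\theta\le\theta_0$ is
admissible and $p\theta>\alpha-1$. Then $s=(\alpha-1)/\theta$ is less than
$p$. So Lemma \ref{l:1} applies to $a_k$ with this $s$ and $\kappa=\mu$,
and bounds $|k|^sa_k(t)$ uniformly in $k$, $t$ and $\cZ$. Since
\[
  s(1+q\theta)=(\alpha-1)(q+1/\theta)>3,
\]
the number $q\theta$ is admissible too. After finitely many such steps we
reach an admissible $\theta=q^n\theta_0$ with $p\theta\le\alpha-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A. Biryuk and W. Craig, \emph{Bounds on Kolmogorov spectra
for the Navier--Stokes equations}, arXiv:0807.4505.

\bibitem{BKL} J. Bricmont, A. Kupiainen and R. Lefevere,
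\emph{Probabilistic estimates for the two dimensional stochastic
Navier--Stokes equations}, J. Stat. Phys. \textbf{100} (2000), 743--756.

\bibitem{CF} P. Constantin and C. Foias, \emph{Navier--Stokes Equations},
University of Chicago Press, 1988.

\bibitem{Co} J. Cortissoz, \emph{Global regular solutions for the
Navier--Stokes system with small initial data in $\Phi(2)$: an elementary
approach}, arXiv:0712.0374.

\bibitem{DT} C. R. Doering and E. S. Titi, \emph{Exponential decay rate of
the power spectrum for solutions of the Navier--Stokes equations}, Phys.
Fluids \textbf{7} (1995), 1384--1390.

\bibitem{Fe} C. A. Feinstein, \emph{Trapping regions for the
Navier--Stokes equations}, arXiv:math/0404302.

\bibitem{FT} C. Foias and R. Temam, \emph{Gevrey class regularity for the
solutions of the Navier--Stokes equations}, J. Funct. Anal. \textbf{87}
(1989), 359--369.

\bibitem{La} O. A. Ladyzhenskaya, \emph{The Mathematical Theory of Viscous
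Incompressible Flow}, 2nd ed., Gordon and Breach, 1969.

\bibitem{MS} J. C. Mattingly and Ya. G. Sinai, \emph{An elementary proof
of the existence and uniqueness theorem for the Navier--Stokes equations},
Commun. Contemp. Math. \textbf{1} (1999), 497--516; arXiv:math/9903042.

\bibitem{Zg} P. Zgliczy\'nski, \emph{Trapping regions and an ODE-type
proof of the existence and uniqueness theorem for Navier--Stokes equations
with periodic boundary conditions on the plane}, Univ. Iagel. Acta Math.
\textbf{41} (2003), 89--113; arXiv:math/0103053.

\end{thebibliography}

\end{document}
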